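# Gibbs measures and equilibrium states of Dyck shifts: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyerovitch proved that the Dyck shift has exactly three ergodic double-tail invariant probabilities. These are the extremal Gibbs measures of the zero potential. We classify the Gibbs measures of every potential with summable variations. There are always exactly two or three extremal ones, and we give a criterion for each case. At most two are equilibrium states, and there are no other ergodic equilibrium states. Thus the conclusion of the Lanford–Ruelle theorem holds for every such potential, while that of Dobrushin's theorem fails for every such potential. The classification extends to all Dyck–Motzkin and Markov–Dyck shifts.

## 1. Introduction

### 1.1 Setting

Let $G$ be a finite strongly connected directed multigraph with more edges than vertices, so that it is not a cycle. Each edge $e$ gives two letters: an *opener* $\alpha_e$ running along $e$, and a *closer* $\beta_e$ running against $e$. We also allow a finite, possibly empty, set of *neutral* letters, each a loop at some vertex. Words are paths in these letters, with one empty word at each vertex.

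Let $\chi$ equal $1,-1,0$ on openers, closers and neutral letters respectively. The *height* of a path $(x_t)$ is given by $H_0=0$ and $H_{t+1}-H_t=\chi(x_t)$. An opener $x_i$ is *matched* to the closer $x_j$ if $j+1$ is the first time after $i$ at which the height equals $H_i$. A path is *admissible* if matched letters always carry the same edge.

Let $X$ be the set of bi-infinite admissible paths, with shift $T$, and write $\chi(x)=\chi(x_0)$. One vertex with $m\ge2$ loops gives the Dyck shift, or a Dyck–Motzkin shift if there are neutral letters. General graphs without neutral letters give the Markov–Dyck shifts.

Put $d=2$ if there are no neutral letters and every cycle of $G$ has even length. In that case the vertices can be 2-coloured so that every letter changes colour. The colour at time $0$ splits $X$ into two clopen *pieces*, exchanged by $T$. Otherwise put $d=1$, and let $X$ be the only piece. Dyck and Dyck–Motzkin shifts have $d=1$.

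Throughout, $f:X\to\mathbb R$ has summable variations:
$$K:=2\sum_{k\ge1}\sup\{|f(x)-f(y)|:x_i=y_i\text{ for }|i|<k\}<\infty .$$
This includes all Hölder functions. The *double-tail relation* $\mathcal T$ consists of the pairs of points that differ in finitely many coordinates. On $\mathcal T$ define
$$\Phi(x,y)=\sum_{n\in\mathbb Z}\big(f(T^ny)-f(T^nx)\big).$$
For a Borel subrelation $\mathcal R\subset\mathcal T$, a measure $\nu$ is *$\mathcal R$-conformal* if
$$\nu(\gamma A)=\int_Ae^{\Phi(x,\gamma x)}\,d\nu(x)$$
for every Borel injection $\gamma:A\to X$ with graph in $\mathcal R$. A *Gibbs measure* is a $\mathcal T$-conformal probability. It is not assumed to be $T$-invariant. For $f=0$, the Gibbs measures are the double-tail invariant probabilities.

For a $T$-invariant probability $\mu$, put $F(\mu)=h(\mu)+\int f\,d\mu$, and call $\int\chi\,d\mu$ its *drift*. *Equilibrium states* are the maximizers of $F$, and the maximum is the pressure $P(f)$.

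### 1.2 Previous results

* Krieger [K1] proved that the Dyck shift has exactly two ergodic measures of maximal entropy. He later proved the same for Markov–Dyck shifts of rotationally homogeneous graphs [K2]. His construction is extended to Dyck–Motzkin shifts in [STY].
* Meyerovitch [M1] proved that for $f=0$ the Dyck shift has exactly three extremal Gibbs measures.
* In [M2] he proved that equilibrium states on any subshift are conformal for a certain subrelation of $\mathcal T$. On the Dyck shift he proved that they are Gibbs when $f$ depends on a single coordinate [M2, Proposition 6.1].
* Kucherenko, Schmoll and Wolf [KSW] describe Krieger's measures by inducing. They note that neither their uniqueness criterion for Hölder potentials on coded shifts nor Climenhaga's applies to the Dyck shift.

### 1.3 New results

Let $\mathcal L$ be the set of admissible words. Let $\mathcal L_+$ consist of those with no unmatched closer, and $\mathcal L_-$ of those with no unmatched opener. Words in $\mathcal L_0=\mathcal L_+\cap\mathcal L_-$ are *balanced*; they are closed paths. Put
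$$W(w)=\sup_{x\in[w]}\exp\sum_{0\le i<|w|}f(T^ix),\qquad 
P_\sigma=\limsup_{n\to\infty}\frac1n\log\sum_{w\in\mathcal L_\sigma,\ |w|=n}W(w)$$
for $\sigma\in\{0,+,-\}$. These pressures are finite, and $P_\pm\ge P_0$.

**Theorem A.** *Let $f$ have summable variations, and let $S=\{0\}\cup\{\sigma\in\{+,-\}:P_\sigma>P_0\}$.*

1. *$P(f)=\max(P_+,P_-)>P_0$. In particular, $S$ has two or three elements.*
2. *For each $\sigma\in S$ there is a fully supported, $T$-invariant, $T$-ergodic Gibbs measure $\mu_\sigma$. Its drift has sign $\sigma$, and $F(\mu_\sigma)=P_\sigma$.*
3. *The Gibbs measures are exactly the convex combinations of the normalized restrictions of the $\mu_\sigma$ to the pieces. There are thus exactly $d|S|$ extremal Gibbs measures. If $d=1$, every Gibbs measure is $T$-invariant.*
4. *The ergodic equilibrium states are exactly the $\mu_\sigma$ with $P_\sigma=P(f)$. So there are at most two, every equilibrium state is Gibbs, and $\mu_0$ is never an equilibrium state.*

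The next theorem shows that all these possibilities occur.

**Theorem B.** *For every such $f$ there are numbers $\theta_1<\theta_*<\theta_2$ such that, for the potential $f+\theta\chi$:*

* *$\mu_+$ exists exactly when $\theta>\theta_1$, and $\mu_-$ exists exactly when $\theta<\theta_2$;*
* *$\mu_0$ does not depend on $\theta$;*
* *the unique equilibrium state is $\mu_-$ for $\theta<\theta_*$ and $\mu_+$ for $\theta>\theta_*$, and both are equilibrium states at $\theta_*$.*

Reversing time and exchanging $\alpha_e$ with $\beta_e$ preserves $X$ and exchanges $\mathcal L_+$ with $\mathcal L_-$. Hence $P_+=P_-$ when $f=0$, and Theorem A gives the following.

**Corollary C.** *Every shift $X$ as above has exactly $3d$ ergodic double-tail invariant probabilities and exactly two ergodic measures of maximal entropy.*

The theorem of [M1] is the case of one vertex, no neutral letters and $f=0$. To my knowledge, Theorems A and B are new already for Hölder potentials on the Dyck shift, and Corollary C is new for general graphs.

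The proofs for $f=0$ use exact enumeration and Borel codings by full shifts. These codings do not preserve the regularity of $f$. We use instead a rigidity argument modelled on the Choquet–Deny theorem [CD] (Section 3) and a criticality estimate for balanced words (Section 4). The decomposition of $X$ by height and the aperiodicity argument in Proposition 7 come from [K1, M1].

### 1.4 Conventions

The symbols $\lesssim$ and $\asymp$ denote bounds up to positive constants independent of the words, positions and lengths involved. Subtracting a constant from $f$, **we assume $P_0=0$**. Put $W_p(w)=W(w)e^{-p|w|}$.

Birkhoff sums of length $|w|$ vary by at most $K$ on $[w]$. Hence
$$e^{-2K}W_p(u)W_p(v)\le W_p(uv)\le W_p(u)W_p(v)\qquad(uv\in\mathcal L).\tag{1}$$
Similarly, if $y$ arises from $x$ by replacing a word $w$ with a word $w'$ of the same length, then
$$\big|\Phi(x,y)-\log\big(W(w')/W(w)\big)\big|\le3K.\tag{2}$$

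For a path $\pi=e_1\cdots e_k$ in $G$, write $\alpha_\pi=\alpha_{e_1}\cdots\alpha_{e_k}$ and $\beta_\pi=\beta_{e_k}\cdots\beta_{e_1}$. The letters $b$ and $c$ denote balanced words. By time reversal, applied also to $f$, every statement about the sign $+$ has a counterpart for the sign $-$.

Besides textbook ergodic theory, we use the following ergodic decomposition theorem [FM, GS]. Given a countable Borel equivalence relation on a standard Borel space and a Borel cocycle on it, every conformal probability is an average of ergodic conformal probabilities.

## 2. Sectors and frames

Call $t$ an *L-time* of $x$ if $H_r\ge H_t$ for all $r\le t$, and an *R-time* if $H_r\ge H_t$ for all $r\ge t$. No matched pair straddles such a time.

We partition $X$ into four Borel *sectors*, each invariant under $T$ and $\mathcal T$. In each sector we single out certain intervals $[s,t)$ with $s\le t$, the *frames* of a point, and certain words, the *cores*.

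| Sector | $\inf_{r\le0}H_r$ | $\inf_{r\ge0}H_r$ | $[s,t)$ is a frame when | Cores |
|---|---|---|---|---|
| $X_0$ | $-\infty$ | $-\infty$ | $x_{[s,t)}$ is balanced | $\mathcal L_0$ |
| $X_+$ | $-\infty$ | finite | $s,t$ are R-times | $\mathcal L_+$ |
| $X_-$ | finite | $-\infty$ | $s,t$ are L-times | $\mathcal L_-$ |
| $X_\vee$ | finite | finite | $s$ is an L-time, $t$ an R-time | $\mathcal L$ |

Fix a sector $X_\sigma$. Its frames have three properties.

**(F1)** *Every finite interval lies in a smallest frame.*

In $X_0$, extend the interval on each side until the height first equals its minimum over the original closed interval. In the other sectors, times of the required kinds are unbounded in the required directions, and we take the nearest ones.

**(F2)** *Suppose $w$ occupies a frame of $x=x^-wx^+$. Then $w$ is a core. If $w'$ is any core with the same end vertices, then $x^-w'x^+$, in any position, lies in $X_\sigma$. For a suffix $u$ of $x^-$ and a prefix $v$ of $x^+$, possibly empty, $uwv$ occupies a frame of $x$ if and only if $uw'v$ occupies a frame of the new point.*

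In $X_0$, exchanging balanced words does not affect the matching of other letters. In the other sectors, the two endpoints keep their required status as L- or R-times. So no matched pair straddles them, and the new point is admissible. Whether a time further out has the required status then depends only on $x^-$ or only on $x^+$.

**(F3)** *Given that $[s,t)$ is a frame, the word $x_{[s,t)}$ determines which of its subintervals are frames.*

This is immediate from the table.

For a core $w$, define the *basic set*
$$E(s,w)=\{x\in X_\sigma:\ [s,s+|w|)\text{ is a frame of }x\text{ occupied by }w\}.$$
Its *slot* is $(s,s+|w|,q,q')$, where $q,q'$ are the end vertices of $w$. Basic sets with the same slot lie in the same piece.

Let $\mathcal P_n$ partition $X_\sigma$ according to the position and content of the smallest frame containing $[-n,n)$. By (F3), these partitions increase and their atoms are basic sets. Also by (F3), each basic set is a union of atoms of $\mathcal P_n$ for all large $n$. The $\mathcal P_n$ generate the Borel sets.

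By (F2) and (F3), decompositions can be transported. For any position $s'$ and any core $w'$ with the same end vertices as $w$,
$$E(s,w)=\bigsqcup_{(u,v)\in\Gamma}E(s-|u|,uwv)\ \Longrightarrow\ E(s',w')=\bigsqcup_{(u,v)\in\Gamma}E(s'-|u|,uw'v).\tag{3}$$

**Lemma 1.** *Let $E(s,w)$ be a basic set and let $n$ be large. Every slot in the same piece whose interval contains $[-n,n)$ is the slot of a basic set contained in $E(s,w)$.*

*Proof.* We need an extension $uwv$ with prescribed outer vertices and prescribed large lengths $|u|,|v|$. The inclusion $E(s-|u|,uwv)\subset E(s,w)$ holds for the following choices:

* $u,v\in\mathcal L_\pm$ in $X_\pm$;
* $u\in\mathcal L_-$ and $v\in\mathcal L_+$ in $X_\vee$;
* $u=\alpha_\pi b$ and $v=b'\beta_\pi$ in $X_0$.

Strong connectivity gives such words of bounded length with the right vertices. Inserting a word $\alpha_e\beta_e$ lengthens either one by two, so only parity matters.

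If $d=2$, the parities are automatically right. If there is a neutral letter, every vertex has a balanced word of odd length, which we may insert. In the remaining case $G$ has an odd cycle, so connecting paths of both parities exist. This suffices also in $X_0$, because balanced words then have even length, so the two prescribed lengths have the same parity. ∎

Let $\mathcal R_\sigma$ relate two points of $X_\sigma$ if they agree outside a common frame. By (F1) and (F2), this is an equivalence relation. It is the union of the graphs of the countably many replacement maps $E(s,w)\to E(s,w')$ between basic sets with the same slot.

## 3. Rigidity

**Proposition 2.** *Suppose $X_\sigma$ carries an $\mathcal R_\sigma$-conformal probability. Then its intersection with each piece carries exactly one. The average $\mu_\sigma$ of these $d$ measures is $T$-invariant and $T$-ergodic. For some $p\in\mathbb R$ it satisfies*
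$$\mu_\sigma(E(s,w))\asymp W_p(w)\quad\text{for all basic sets.}\tag{4}$$

*Proof.* Let $\nu$ be an $\mathcal R_\sigma$-ergodic conformal probability. It lives on one piece, and in Steps 1–4 we consider only slots in that piece. In Steps 1–3, the constants in $\asymp$ depend only on $K$.

**Step 1: a function on slots.** For a slot $I$, let $\psi(I)$ be the maximum of $\nu(E(s,w))/W(w)$ over basic sets with slot $I$. By (2), each such set satisfies
$$\nu(E(s,w))\asymp W(w)\psi(I).\tag{5}$$
Every $\mathcal P_n$ has an atom of positive measure. So Lemma 1 and (5) give $\psi(I)>0$ for all $I$.

For a pair $g=(i,j)$ of nonnegative integers and $I=(s,t,q,q')$, put
$$gI=(s-2i,\ t+2j,\ q,\ q').$$
Padding a core on both sides with words $\alpha_e\beta_e$ gives a basic set with slot $gI$ inside the original one. By (1) and (5), $\psi(gI)\le C_g\psi(I)$, with $C_g$ independent of $I$.

**Step 2: an approximate martingale.** Fix $g$. Let $I_n(x)$ be the slot of the atom of $\mathcal P_n$ containing $x$, and put
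$$M_n(x)=\psi(gI_n(x))/\psi(I_n(x))\le C_g .$$
Let $E=E(s,w)$ have slot $I$. For large $n$, decompose $E$ into atoms $E(s-|u|,uwv)$ of $\mathcal P_n$, with slots $I_{u,v}$. By (1) and (5),
$$\int_EM_n\,d\nu\asymp W(w)\sum_{(u,v)}W(u)W(v)\,\psi(gI_{u,v}).$$

Use (3) to transport this decomposition to a basic set with slot $gI$. The transported parts have slots $gI_{u,v}$. Taking measures gives
$$\psi(gI)\asymp\sum_{(u,v)}W(u)W(v)\,\psi(gI_{u,v}).$$
Let $M$ be a weak limit point of $(M_n)$ in $L^2(\nu)$. The last two displays show that
$$\int_EM\,d\nu\asymp\frac{\psi(gI)}{\psi(I)}\,\nu(E)\tag{6}$$
for every basic set $E$ with slot $I$.

**Step 3: ergodicity.** Applied to atoms, (6) says that $\mathbb E_\nu[M\mid\mathcal P_n]\asymp M_n$. Martingale convergence gives $M\asymp\limsup M_n$ almost everywhere.

If $(x,y)\in\mathcal R_\sigma$, then $I_n(x)=I_n(y)$ for large $n$, by (F2). So $\limsup M_n$ is $\mathcal R_\sigma$-invariant, and it equals a constant $a(g)$ almost everywhere. Returning to (6), we get
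$$\psi(gI)\asymp a(g)\psi(I)\quad\text{uniformly in both }g\text{ and }I.\tag{7}$$

**Step 4: exponential form.** By (7), $a(g)>0$ and $a(g+g')\asymp a(g)a(g')$. Fekete's lemma, applied in each coordinate, gives real numbers $p_1,p_2$ with $a(i,j)\asymp e^{-2p_1i-2p_2j}$.

Slots fall into finitely many classes according to $q$, $q'$ and the parities of $s$ and $t$. Two slots $I,I'$ in one class have a common enlargement $gI=g'I'$. Therefore
$$\psi(s,t,q,q')\asymp e^{p_1s-p_2t},$$
with constants now depending on $\nu$. Empty words give $\psi(t,t,q,q)\le1$ for all $t$ in a parity class. This forces $p_1=p_2=:p$. Thus $\nu$ satisfies (4) on its piece.

**Step 5: uniqueness.** Let $\nu'$ be another ergodic conformal probability on the same piece, with exponent $p'$. Say $p'\ge p$. Summing over the atoms of $\mathcal P_n$ gives $1\lesssim e^{-2n(p'-p)}$, so $p'=p$. Then $\nu'\asymp\nu$ on all atoms, and hence on all Borel sets. The density $d\nu'/d\nu$ is $\mathcal R_\sigma$-invariant, so $\nu'=\nu$. Ergodic decomposition now gives uniqueness among all conformal probabilities on the piece.

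The shift preserves conformality and permutes the pieces cyclically. So each piece carries exactly one conformal probability, and their average is $T$-invariant and satisfies (4).

Finally, the upper limit of the Birkhoff averages of a continuous function is $\mathcal T$-invariant. It is therefore almost everywhere constant on each piece. Being $T$-invariant, it is almost everywhere constant. This proves $T$-ergodicity. ∎

**Corollary 3.** *Every Gibbs measure vanishes on $X_\vee$.*

*Proof.* Otherwise Proposition 2 applies to $X_\vee$. Fix an edge $e$. On $E(t-1,\beta_e\alpha_e)$ the height has its unique minimum at $t$, so these sets are disjoint for $t\in\mathbb Z$. By (4) their measures are bounded below, which is impossible. ∎

For existence it will suffice to construct any measure satisfying (4). The reason is the standard fact that bounded cocycles are coboundaries.

**Lemma 4.** *Suppose a probability $\lambda$ on $X_\sigma$ satisfies $\lambda(E(s,w))\asymp W_p(w)$ for all basic sets. Then there is an $\mathcal R_\sigma$-conformal probability $\nu\asymp\lambda$. Consequently $\mu_\sigma\asymp\lambda$.*

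*Proof.* Let $\gamma:E(s,w)\to E(s,w')$ be a replacement map. By (1) and (3),
$$\lambda(\gamma A)\asymp\lambda(A)\,W(w')/W(w)$$
for atoms $A\subset E(s,w)$ of $\mathcal P_n$ with $n$ large. The same then holds for all Borel sets $A\subset E(s,w)$.

So $\lambda$ is nonsingular for $\mathcal R_\sigma$. Let $\Psi$ be its logarithmic Radon–Nikodym cocycle. By (2), $\Phi-\Psi$ is a bounded cocycle on a conull invariant Borel set. On that set define the bounded Borel function
$$\xi(x)=\sup\{(\Phi-\Psi)(z,x):(z,x)\in\mathcal R_\sigma\}.$$
The cocycle identity gives $\xi(y)-\xi(x)=(\Phi-\Psi)(x,y)$. Hence the normalization $\nu$ of $e^\xi\lambda$ is conformal. It charges every piece, so $\nu\asymp\mu_\sigma$ by Proposition 2. ∎

## 4. Partition functions

### 4.1 Criticality of balanced words

The next lemma plays the role of the square-root singularity of the Catalan generating function. Recall that $P_0=0$.

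**Lemma 5.** *We have $\sum_{b\in\mathcal L_0}W(b)<\infty$ and $\sum_{b\in\mathcal L_0}|b|\,W(b)=\infty$.*

*Proof.* The sum $D(p)=\sum_bW_p(b)$ is finite for $p>0$ and infinite for $p<0$.

Fix a nonempty path in $G$ for each ordered pair of vertices. Send $(b,b')$ to $b\,\alpha_\pi b'\beta_\pi$, where $\pi$ is the fixed path from the vertex of $b$ to that of $b'$. This map has bounded multiplicity, since $b$ is the part preceding the opener matched to the last letter. By (1), $D(p)^2\lesssim D(p)$ uniformly for $0<p\le1$. Monotone convergence gives $D(0)<\infty$.

Now suppose that $\sum|b|W(b)<\infty$. Choose $k\ge1$ with
$$e^{2K}\sum_{c\in\mathcal L_0,\ |c|\ge k}(|c|+1)W(c)\le\tfrac14.\tag{8}$$
For $z>1$ put
$$\Delta_n=\sum_{|b|\le n}W(b)(z^{|b|}-1).$$
We show that $(\Delta_n)$ is bounded for some $z>1$. This contradicts $D(-\log z)=\infty$.

Each nonempty balanced word is uniquely of the form $\alpha_eb'\beta_eb''$, or $\iota b''$ with $\iota$ neutral. Call $b'$ and $b''$, respectively $b''$ alone, its children. Iterating gives a rooted tree of balanced subwords of $b$, whose leaves are empty words. Distinct nodes start at distinct positions, and a node of depth $k$ is preceded by at least $k$ letters.

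Let $b_1,\dots,b_j$ be the nodes of depth $k$, so $0\le j\le2^k$. Each is shorter than $b$, and at most $L=2^{k+1}$ letters lie outside them. Hence
$$z^{|b|}-1\le(z^L-1)+z^L\sum_{\emptyset\ne J\subset\{1,\dots,j\}}\ \prod_{i\in J}(z^{|b_i|}-1).$$
Multiply by $W(b)$ and sum over $|b|\le n$. We estimate the sum over $J$ in two parts.

*Terms with $J=\{i\}$.* Write $b=ub_iv$. The triple $(u,b_i,v)$ determines $b$ and $i$. The word $uv$ is balanced, has length at least $k$, and satisfies $W(b)\le e^{2K}W(uv)W(b_i)$. By (8), these terms total at most $\Delta_{n-1}/4$.

*Terms with $|J|\ge2$.* Delete the $b_i$ with $i\in J$ to obtain a balanced word $c$. Its tree has the same shape as that of $b$ down to depth $k$. So $c$, $J$ and $(b_i)_{i\in J}$ determine $b$. By (1), $W(b)\le C_kW(c)\prod_{i\in J}W(b_i)$. Since $D(0)<\infty$, these terms total at most $C\Delta_{n-1}^2$ whenever $\Delta_{n-1}\le1$. Here $C\ge1$ is independent of $n$ and $z$.

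Thus, whenever $\Delta_{n-1}\le1$,
$$\Delta_n\le(z^L-1)D(0)+z^L\big(\tfrac14\Delta_{n-1}+C\Delta_{n-1}^2\big).$$
Put $\delta=1/(8C)$, and choose $z>1$ with $z^L\le2$ and $(z^L-1)D(0)\le\delta/4$. Then $\Delta_{n-1}\le\delta$ implies $\Delta_n\le\delta$. Since $\Delta_0=0$, the sequence is bounded. ∎

### 4.2 Quasi-multiplicative weights

The following lemma is standard in substance; compare [B, IY]. We prove the form that we need.

**Lemma 6.** *Consider a strongly connected directed graph with finitely many vertices and a nonempty countable set of edges. Let $\omega$ be a positive function on finite paths that is summable over edges and satisfies $\omega(\gamma\gamma')\asymp\omega(\gamma)\omega(\gamma')$. Then there are $\kappa\in\mathbb R$ and an ergodic shift-invariant probability $\rho$ on bi-infinite paths such that*
$$Z_k:=\sum_{|\gamma|=k}\omega(\gamma)\asymp e^{k\kappa},\qquad \rho[\gamma]\asymp\omega(\gamma)e^{-|\gamma|\kappa}.$$

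*Proof.* Fix connecting paths, of length at most $N$, between all pairs of vertices. Then
$$Z_{k+l}\lesssim Z_kZ_l\lesssim\sum_{j=0}^NZ_{k+l+j}\lesssim Z_{k+l}.$$
Fekete's lemma gives $Z_k\asymp e^{k\kappa}$. The constants depend only on the graph, the quasi-multiplicativity constant, an upper bound for $Z_1$, and a lower bound for the weights of the connecting paths.

Rescale so that $\kappa=0$. If $Z_k^q$ is the sum over paths starting at $q$, then
$$Z_k\lesssim\sum_{j=0}^NZ^q_{k+j}\lesssim Z_k^q,$$
so $Z_k^q\asymp1$. The same holds for paths ending at $q$.

Give paths of length $n$ probabilities proportional to $\omega$. By these estimates, a given path $\gamma$ occurs at a given position with probability $\asymp\omega(\gamma)$. Average over positions and take a subsequential limit; tightness follows from $Z_1<\infty$. This gives an invariant $\rho$ with $\rho[\gamma]\asymp\omega(\gamma)$.

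Write $\tau$ for the shift on paths. Using connecting paths once more, for all large $n$ we have
$$\sum_{j=0}^{2N}\rho\big([\gamma]\cap\tau^{-n-j}[\gamma']\big)\gtrsim\rho[\gamma]\,\rho[\gamma'].$$
Approximating an invariant set $A$ and its complement by finite unions of cylinders gives $\rho(A)\rho(A^c)=0$. ∎

### 4.3 Three growth rates

For a path $\pi=e_1\cdots e_k$ in $G$, let
$$\mathcal U(\pi)=\{\alpha_{e_1}b_1\cdots\alpha_{e_k}b_k\},\qquad \mathcal V(\pi)=\{b_k\beta_{e_k}\cdots b_1\beta_{e_1}\},$$
where $b_i$ ranges over the balanced words at the terminal vertex of $e_i$. If $\pi$ is empty, both sets consist of the empty word. For $p\ge0$ put
$$A_p(\pi)=\sum_{u\in\mathcal U(\pi)}W_p(u),\qquad B_p(\pi)=\sum_{v\in\mathcal V(\pi)}W_p(v).$$

By (1) and Lemma 5, these weights are finite and quasi-multiplicative. Lemma 6 defines $\kappa_+,\kappa_-,\kappa_0$ through
$$\sum_{|\pi|=k}A_p(\pi)\asymp e^{k\kappa_+(p)},\quad
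\sum_{|\pi|=k}B_p(\pi)\asymp e^{k\kappa_-(p)},\quad
\sum_{|\pi|=k}A_p(\pi)B_p(\pi)\asymp e^{k\kappa_0(p)}.$$
The sums are continuous in $p$, and the constants are uniform on compact subsets of $[0,\infty)$. So each $\kappa_\sigma$ is a locally uniform limit of continuous functions, and is continuous on $[0,\infty)$. The words involved have length at least $k$, so $\kappa_\sigma(p+\varepsilon)\le\kappa_\sigma(p)-\varepsilon$ for $\varepsilon>0$.

We need three facts about these rates.

First, every word in $\mathcal L_+$ is uniquely $cu$ with $c$ balanced and $u$ in some $\mathcal U(\pi)$. So for $p\ge0$, the sum $\sum_{w\in\mathcal L_+}W_p(w)$ is finite exactly when $\kappa_+(p)<0$. Hence
$$P_\pm=\inf\{p\ge0:\kappa_\pm(p)<0\}.\tag{9}$$
In particular, $P_\pm>0$ if and only if $\kappa_\pm(0)>0$, and in that case $\kappa_\pm(P_\pm)=0$. In all cases $\kappa_\pm(P_\pm)\le0$.

Second, a balanced word with a marked cutting position is uniquely $cu\cdot vc'$, with $u\in\mathcal U(\pi)$ and $v\in\mathcal V(\pi)$ for a common $\pi$. So $\sum_b(|b|+1)W_p(b)$ is finite exactly when $\kappa_0(p)<0$. This sum is finite for $p>0$, and infinite for $p=0$ by Lemma 5. Continuity gives
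$$\kappa_0(0)=0.\tag{10}$$

Third, we have
$$\kappa_+(0)+\kappa_-(0)>0.\tag{11}$$
To see this, recall that $G$ is not a cycle. By Perron–Frobenius there is $N$ such that every path of length $N$ shares its endpoints with another path of length $N$. Given $\pi$ of length $k\ge N$, alter any one of its $\lfloor k/N\rfloor$ consecutive blocks of length $N$. This gives $\lfloor k/N\rfloor$ distinct paths, each with $A_0$-weight $\asymp A_0(\pi)$. Hence $A_0(\pi)\lesssim k^{-1}e^{k\kappa_+(0)}$. By (10),
$$1\asymp\sum_{|\pi|=k}A_0(\pi)B_0(\pi)\lesssim k^{-1}e^{k(\kappa_+(0)+\kappa_-(0))}.$$
Letting $k\to\infty$ proves (11). By (9), it follows that $\max(P_+,P_-)>0$.

## 5. Existence

**Proposition 7.** *The measure $\mu_0$ always exists. It satisfies (4) with $p=0$, has zero drift, and is Gibbs.*

*Proof.* Every $x\in X_0$ is uniquely of the form
$$x=\cdots\alpha_{e_2}b_2\,\alpha_{e_1}b_1\ \boldsymbol\cdot\ b_1'\beta_{e_1}\,b_2'\beta_{e_2}\cdots,\tag{12}$$
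where the dot marks time $0$. Regard each triple $(e,b,b')$ as an edge running against $e$. Then $X_0$ is the space of one-sided infinite paths in a graph as in Lemma 6.

A path of $k$ triples spells a word $u$ to the left of the dot and a word $v$ to the right. Give it weight $W(u)W(v)$. By (10), the growth rate of these weights is zero. The one-sided marginal of the measure in Lemma 6 is therefore a probability $\lambda$ on $X_0$ with
$$\lambda(E(-|u|,uv))\asymp W(u)W(v)\qquad(u\in\mathcal U(\pi),\ v\in\mathcal V(\pi)).\tag{13}$$

We claim that $\lambda(E(s,w))\asymp W(w)$ for all basic sets. Suppose first that $s\le0\le s+|w|$. Decompose $E(s,w)$ according to the word $\alpha_ec\,w\,c'\beta_e$ spanned by the innermost matched pair enclosing $w$. Each part is a set as in (13). By (1) and Lemma 5,
$$\lambda(E(s,w))\asymp W(w)\sum_{e,c,c'}W(c)W(c')\asymp W(w).$$

For general $s$, decompose $E(s,w)$ into atoms $E(s-|u|,uwv)$ of some $\mathcal P_n$. Transport this decomposition to $E(0,w)$ by (3). The case already proved applies to the parts of both decompositions, so
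$$\lambda(E(s,w))\asymp\sum_{(u,v)}W(uwv)\asymp\lambda(E(0,w))\asymp W(w).$$

Lemma 4 now gives $\mu_0\asymp\lambda$. The drift of $\mu_0$ is zero by the ergodic theorem, since the height is unbounded below in both directions.

It remains to pass from $\mathcal R_0$ to $\mathcal T$. Let $X_0'$ be the set of points for which the sequence $(e_k)$ in (12) is not eventually periodic. By ergodicity in Lemma 6, this sequence $\lambda$-almost surely contains the reversal of every finite path in $G$. Since $G$ is not a cycle, $\mu_0(X_0')=1$.

Let $x,y\in X_0$ agree outside $[-n,n)$. Normalize their heights to agree on $(-\infty,-n]$, so that they differ by a constant $j$ on $[n,\infty)$. For each sufficiently low level $\ell$, let $e(\ell)$ label the opener at the last visit to $\ell$ before time $-n$. These labels form a tail of the sequence $(e_k)$ for both points. Hence $X_0'$ is $\mathcal T$-invariant.

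In each of the two points, the closer that first reaches level $\ell$ after time $n$ has label $e(\ell)$. The points have the same letters after time $n$, so $e(\ell)=e(\ell+j)$ for all low $\ell$. On $X_0'$ this forces $j=0$. The last visit to a low level before $-n$ and the first visit to it after $n$ then bound a common frame.

Thus $\mathcal T=\mathcal R_0$ on the conull $\mathcal T$-invariant set $X_0'$, and $\mu_0$ is Gibbs. ∎

For $X_+$ we use inducing, as [KSW] do for $f=0$. Regard each word $\alpha_eb$ as an edge parallel to $e$, and call it a *block*. Let $U\subset X_+$ be the set of bi-infinite concatenations of blocks in which a block starts at time $0$. Blocks start exactly at the unmatched openers. So $U$ is a two-sided path space, and the first return map of $T$ to $U$ is its shift.

For $p\ge0$, Lemma 6 gives an ergodic invariant probability $\rho_p$ on $U$ with
$$\rho_p[u]\asymp W_p(u)e^{-k\kappa_+(p)}\tag{14}$$
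for every concatenation $u$ of $k$ blocks. Here $[u]$ denotes a cylinder in the path space $U$.

**Proposition 8.** *The sector $X_\pm$ carries an $\mathcal R_\pm$-conformal probability if and only if $P_\pm>0$. In that case $\mu_\pm$ is Gibbs and its drift has sign $\pm$. When $\mu_+$ exists, its normalized restriction to $U$ is $\rho_{P_+}$.*

*Proof.* We treat the sign $+$.

*Necessity.* Suppose $\mu_+$ exists, with exponent $p$ in (4). For each balanced $b$, choose edges $e,e'$ such that $\alpha_eb\alpha_{e'}$ is a path. The sets
$$E(s,\alpha_eb\alpha_{e'}),\qquad b\in\mathcal L_0,\quad -|b|\le s\le0,$$
are disjoint. Indeed, the two displayed openers are the last unmatched opener at a position $\le0$ and the next unmatched opener. So $\sum_b(|b|+1)W_p(b)<\infty$, and Lemma 5 gives $p>0$.

For each $k$, the sets $E(-|u|,u)$, with $u$ a concatenation of $k$ blocks, partition the set of points of $X_+$ for which $0$ is an R-time. That set has positive measure. Hence $\kappa_+(p)=0$, and (9) gives $P_+=p>0$.

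*Sufficiency.* Let $p=P_+>0$, so that $\kappa_+(p)=0$. Since $p>0$, the mean block length under $\rho_p$ is finite. The Kakutani tower over $\rho_p$ gives an ergodic $T$-invariant probability $\lambda$ on $X_+$, whose normalized restriction to $U$ is $\rho_p$.

Decompose $E(s,w)$ by extending $w$ to the left through the last unmatched opener before $s$, and to the right until just before the first unmatched opener at or after $s+|w|$. Up to a null set, the parts are translates of the block cylinders $[\alpha_ec\,w\,c']$. By (14),
$$\lambda(E(s,w))\asymp\sum_{e,c,c'}W_p(\alpha_ec\,w\,c')\asymp W_p(w).$$
Lemma 4 gives $\mu_+\asymp\lambda$. Both measures are invariant and ergodic, so they are equal. Each block raises the height by one, so the drift is $\mu_+(U)>0$.

*The Gibbs property.* Let $x,y\in X_+$ agree outside $[-n,n)$. They have the same R-times after $n$. Normalize their heights to agree before $-n$. Both heights are bounded below on $[-n,\infty)$, so the last visit to a sufficiently low level is a common R-time before $-n$. Hence $\mathcal T=\mathcal R_+$ on $X_+$. ∎

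## 6. Equilibrium states and proofs of the theorems

**Proposition 9.** *Let $\mu$ be an ergodic $T$-invariant probability whose drift has sign $\sigma\in\{0,+,-\}$. Then $F(\mu)\le P_\sigma$. We have $F(\mu_0)=0$. If $\sigma=\pm$ and $P_\sigma>0$, then $F(\mu)=P_\sigma$ holds exactly when $\mu=\mu_\sigma$.*

*Proof. Zero drift.* Let $r(w)$ be the number of unmatched brackets in $w\in\mathcal L$. In a point of $X_0$, the smallest frame around an occurrence of $w$ is occupied by a word $uwv$ with $u\in\mathcal U(\pi)$ and $v\in\mathcal V(\pi')$. The paths $\pi$ and $\pi'$ are dictated by the unmatched closers and openers of $w$, and $|\pi|+|\pi'|=r(w)$. Summing (4) over $u$ and $v$ gives
$$\mu_0[w]\asymp A_0(\pi)\,W(w)\,B_0(\pi').$$
Therefore $\log\mu_0[w]=\log W(w)+O(1+r(w))$.

If $\mu$ has zero drift, then
$$r(x_{[0,n)})=H_n-2\min_{0\le t\le n}H_t=o(n)$$
almost everywhere and in $L^1(\mu)$. Nonnegativity of relative entropy gives
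$$h(\mu)\le\lim_{n\to\infty}-\frac1n\sum_{|w|=n}\mu[w]\log\mu_0[w]=-\int f\,d\mu .$$
Equality holds for $\mu=\mu_0$.

*Positive drift.* Almost every point is now a bi-infinite concatenation of blocks, so $\mu(U)>0$. Let $\mu_U$ be the normalized restriction of $\mu$ to $U$. It is invariant and ergodic for the return map.

By Kac's formula, the mean block length is finite. There are at most exponentially many blocks of each length, so the generating partition into blocks has finite entropy. Let $h_k$ be the $\mu_U$-entropy of the first $k$ blocks. By Abramov's formula,
$$\lim_k h_k/k=\inf_k h_k/k=h(\mu)/\mu(U).$$

Put $p=P_+$, and let $Q_k\ge0$ be the relative entropy of $\mu_U$ with respect to $\rho_p$ on the first $k$ blocks. By (14) and Kac's formula,
$$Q_k=-h_k+k\,\frac{p-\int f\,d\mu}{\mu(U)}+k\kappa_+(p)+O(1)
\ \le\ k\,\frac{P_+-F(\mu)}{\mu(U)}+O(1).\tag{15}$$
Hence $F(\mu)\le P_+$.

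Now suppose $P_+>0$, so that $\kappa_+(p)=0$. For $\mu=\mu_+$ we have $Q_k=0$, and the equality in (15) gives $F(\mu_+)=P_+$.

Conversely, if $F(\mu)=P_+$, then $(Q_k)$ is bounded. By stationarity, the relative entropies on the blocks numbered $-k,\dots,k$ are bounded too. The corresponding densities form a uniformly integrable martingale, so $\mu_U\ll\rho_p$. Ergodicity gives $\mu_U=\rho_p$, and hence $\mu=\mu_+$.

Negative drift is symmetric. ∎

**Proof of Theorem A.** Propositions 7–9 construct the measures in part 2 and give their drifts and the values of $F$. They have full support by (4), because every admissible word is a subword of a balanced word.

Let $\nu$ be any Gibbs measure. Sectors and pieces are $\mathcal T$-invariant. So the restriction of $\nu$ to the intersection of $X_\sigma$ with a piece is $\mathcal R_\sigma$-conformal. By Corollary 3 and Proposition 8, it vanishes unless $\sigma\in S$. For $\sigma\in S$, Proposition 2 shows that it is a multiple of the corresponding restriction of $\mu_\sigma$. Conversely, these $d|S|$ normalized restrictions are Gibbs and mutually singular. This proves part 3.

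By (9) and (11), $\max(P_+,P_-)>0=P_0$. By Proposition 9, this maximum is the largest value of $F$ on ergodic measures, and it is attained exactly by those $\mu_\sigma$ for which $P_\sigma$ equals it. Since $F$ is the average of its values on ergodic components, parts 1 and 4 follow. ∎

**Proof of Theorem B.** Adding $\theta\chi$ to $f$ changes neither the weights of balanced words nor the restriction of $\Phi$ to $\mathcal R_0$. So $P_0$ and $\mu_0$ are unchanged. The rates $\kappa_\pm(p)$ become $\kappa_\pm(p)\pm\theta$. Put
$$\theta_1=-\kappa_+(0),\qquad\theta_2=\kappa_-(0).$$
By (11), $\theta_1<\theta_2$.

The functions $\kappa_\pm$ are continuous and decrease strictly to $-\infty$. By (9), $P_+$ is therefore continuous in $\theta$, zero for $\theta\le\theta_1$, and strictly increasing for $\theta\ge\theta_1$. Likewise $P_-$ is continuous, strictly decreasing for $\theta\le\theta_2$, and zero for $\theta\ge\theta_2$.

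Thus $P_+-P_-$ is continuous and strictly increasing. It is negative at $\theta_1$ and positive at $\theta_2$. Let $\theta_*$ be its zero, and apply Theorem A. ∎

**Example.** On the Dyck shift with $m$ pairs of brackets, take $f=0$. Before normalization, $P_0=\log(2\sqrt m)$. After normalization, the Catalan series gives $\sum_bW(b)=2$, so $\kappa_\pm(0)=\frac12\log m$. The potential $\theta\chi$ therefore has three extremal Gibbs measures when $|\theta|<\frac12\log m$, and two otherwise. At $\theta=0$ we recover the three measures of [M1].
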